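\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Slice}{\mathrm{Slice}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

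\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Vanishing lines and synthetic slice filtrations]{Vanishing lines for equivariant bordism and synthetic slice filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $E_2$-page of the Adams--Novikov spectral sequence based on tom Dieck's $MU_G$ vanishes above the line $y=x$ for every finite abelian group $G$, and more generally whenever each Sylow $p$-subgroup of $G$ is abelian, has order $p^3$, or has a cyclic subgroup of index $p$. This line is optimal; Carrick had conjectured a line of slope $|G|-1$ for cyclic $2$-groups. For the same groups, we deduce that the slice filtration of an $\mathbb E_\infty$-ring $G$-spectrum $R$ is an $\mathbb E_\infty$-algebra over the $MU_G$-based Adams--Novikov filtration exactly when the underlying spectrum of $R$ is complex orientable. The $MU$-based analogue holds for all finite groups. Neither statement requires Borel completeness.

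We also disprove Carrick's $RO(G)$-graded conjecture, and we show that the $RO(G)$-graded map to the slice spectral sequence of $N_{C_2}^GMU_\R$ that it predicts does not exist. We determine the precise set of $RO(G)$-degrees in which such a map exists for all $R$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The slice spectral sequence of Hill--Hopkins--Ravenel \cite{HHR} is the main tool for computing with the norms $\MUG=N_{C_2}^GMU_\R$ of Real bordism. Carrick \cite{carrick} recently tied it to the Adams--Novikov spectral sequence at the level of filtered spectra. For $G$ a cyclic $2$-group, his main theorem provides a map of $\mathbb E_\infty$-algebras
\[\AN(\bS)\to\Slice(\MUG)^G\]
from the Adams--Novikov filtration of the sphere to the fixed points of the slice filtration, making the latter an $MU$-synthetic spectrum. His proof applies to any Borel complete $\mathbb E_\infty$-ring whose underlying spectrum is complex orientable \cite[Theorem 6.19]{carrick}.

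The source of this map sees only the nonequivariant stable stems. The equivariant stems are the target of the Adams--Novikov spectral sequence based on tom Dieck's homotopical bordism spectrum $MU_G$ \cite{tomdieck}, which for abelian $G$ is governed by equivariant formal groups \cite{hausmann}. This spectral sequence comes from the filtered $G$-spectrum
\[\AN_G(\bS):=\Tot\Wh(MU_G^{\otimes\bullet+1}),\]
where $\Wh$ is the Whitehead tower. Carrick formulated two conjectures, one in integer degrees and one in $RO(G)$-degrees, under which $\AN_G(\bS)$ and its $RO(G)$-indexed variant would map to the slice filtration \cite[Conjectures 2.3 and 2.6]{carrick}. We prove a sharp form of the first conjecture, disprove the second, and remove Borel completeness from the theory. Our positive results on $MU_G$ hold for the following groups.

\begin{definition}
A finite group is \emph{admissible} if, for each prime $p$, its Sylow $p$-subgroups are abelian, have order $p^3$, or have a cyclic subgroup of index $p$.
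\end{definition}

Abelian, dihedral, semidihedral and generalized quaternion groups are admissible. So is every group with periodic cohomology, and hence every finite subgroup of a (nonextended) Morava stabilizer group. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $R\in\CAlg(\Sp^G)$. The following are equivalent.
\begin{enumerate}
\item The underlying ring spectrum of $R$ is complex orientable.
\item There is a map $\AN(\bS)\to\Slice(R)^G$ in $\CAlg(\Fil(\Sp))$.
\end{enumerate}
If $G$ is admissible, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{2}
\item There is a map $\AN_G(\bS)\to\Slice(R)$ in $\CAlg(\Fil(\Sp^G))$.
\end{enumerate}
These maps may be chosen naturally in $R$. For admissible $G$, restriction along $\AN(\bS)\to\AN_G(\bS)^G$ is an equivalence from the space of maps in (3) to the space of maps in (2).
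\end{theorem}

On spectral sequences this has the following meaning.

\begin{corollary}\label{cor:ss}
Let $G$ be admissible, and let $R\in\CAlg(\Sp^G)$ have complex orientable underlying spectrum. There is a multiplicative map of integer graded spectral sequences of Mackey functors
\[\mathrm{ANSS}_G(\bS)\to\mathrm{SliceSS}(R)\]
which induces the unit $\underline\pi_*\bS\to\underline\pi_*R$ on abutments. For each $R$-module $M$, the filtration $\Slice(M)$ is a module over $\AN_G(\bS)$.
\end{corollary}

The case $R=\MUG$ makes \cite[Theorems 1.6 and 2.4]{carrick} unconditional. The corollary applies equally to $N_{C_2}^{Q_8}MU_\R$ and to $MU_G$ itself. The main input is a vanishing line.

\begin{theorem}\label{thm:vanishing}
Let $G$ be admissible. The $E_2$-page of $\mathrm{ANSS}_G(\bS)$ vanishes above the line $y=x$, that is,
\[E_2^{s,t}=H^s\big(\pi_t^GMU_G^{\otimes\bullet+1}\big)=0\qquad\text{for }t<2s.\]
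Moreover, $E_2^{s,2s}\neq0$ for all $s\geq0$.
\end{theorem}

For $G=C_{2^n}$ with $n\ge1$, \cite[Conjecture 2.3]{carrick} asks for vanishing when $s>(1-2^{-n})t$, which is the region above $y=(2^n-1)x$. Theorem \ref{thm:vanishing} proves this and shows that the true slope does not depend on the group.

The $RO(G)$-graded theory behaves differently. Let $\AN_G^{RO}(\bS)$ be the $RO(G)$-indexed Adams--Novikov filtration, and let $\dim^*$ denote pullback along $\dim:RO(G)\to\Z$. We recall these objects, and the second conjecture, in Section \ref{sec:outline}.

\begin{theorem}\label{thm:counter}
Conjecture 2.6 of \cite{carrick} is false for every nontrivial finite group. If $G$ is a nontrivial cyclic $2$-group, then no map of $RO(G)$-graded spectral sequences
\[\mathrm{ANSS}_G(\bS)\to\mathrm{SliceSS}(\MUG)\]
converges to the unit map, and $\dim^*\Slice(\MUG)$ admits no module structure over $\AN_G^{RO}(\bS)$.
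\end{theorem}

Thus the conclusions of the conditional results \cite[Theorems 1.7 and 2.7]{carrick} fail as well. What survives is described by the submonoid
\[\Lambda(G):=\{V\in RO(G):\dim V^H\geq\dim V\text{ for all }H\subset G\}.\]
It contains $n-W$ for every integer $n$ and actual representation $W$, so it contains the degrees of the classes $a_W$ and $u_W$ used in slice computations.

\begin{theorem}\label{thm:cone}
Let $G$ be admissible and let $V\in RO(G)$. The following are equivalent.
\begin{enumerate}
\item $V\in\Lambda(G)$.
\item For every $R\in\CAlg(\Sp^G)$ with complex orientable underlying spectrum, there is a map of spectral sequences of Mackey functors $\mathrm{ANSS}_G(\bS)\to\mathrm{SliceSS}(R)$ in the degrees $V+\Z$ that converges to the unit map.
\item There is such a map for $R=MU_G$.
\end{enumerate}
For $R$ as in (2), these maps come from a map of $\mathbb E_\infty$-algebras
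\[\AN^{RO}_G(\bS)|_{\Lambda(G)}\to\dim^*\Slice(R)|_{\Lambda(G)}\]
in $\Fun(\Lambda(G)^{\mathrm{op}},\Sp^G)$.
\end{theorem}

\subsection{Notation and conventions}
\begin{enumerate}
\item The group $G$ is finite. We write $\Fil(\mathcal C)=\Fun(\Z^{\mathrm{op}},\mathcal C)$, with Day convolution, and $X^n$ for the value of $X$ at $n$. Functors on $\Sp^G$ are applied to filtered objects levelwise. Commutative algebras are not assumed to have norms.
\item We write $u:\Sp^G\to\Fun(BG,\Sp)$ for the forgetful functor. It preserves limits and colimits, and its composite with its right adjoint is $F(EG_+,-)$.
\item For $N$ normal in $G$, let $\cF[N]$ be the family of subgroups not containing $N$. The symmetric monoidal functor $\Phi^N:\Sp^G\to\Sp^{G/N}$ satisfies $\pi_*^{G/N}\Phi^NX=\pi_*^G(\tilde E\cF[N]\otimes X)$. A $G$-spectrum is $n$-connective if and only if all of its geometric fixed point spectra are.
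\item We put $\Wh^nX=\tau_{\ge n}X$, and $\Slice^nX\to X$ is the $n$-th cover in the regular slice filtration \cite{ullman}. By Hill--Yarnall \cite{hillyarnall}, $X$ is slice $\geq n$ if and only if $\Phi^HX$ is $\lceil n/|H|\rceil$-connective for all $H\subset G$. Both $\Wh$ and $\Slice$ are lax symmetric monoidal, and $u\Slice(X)\simeq\Wh(uX)\simeq u\Wh(X)$.
\item We abbreviate $MU_G^{[k]}:=MU_G^{\otimes(k+1)}$, and set $\AN_G(X):=\Tot\Wh(X\otimes MU_G^{[\bullet]})$ and $\AN:=\AN_{\{e\}}$. By d\'ecalage \cite{levine}, the spectral sequence of $\AN_G(X)$ is the $MU_G$-based Adams spectral sequence $\mathrm{ANSS}_G(X)$ from $E_2$ on. Charts have coordinates $(x,y)=(t-s,s)$.
\item Dimensions of representations are real dimensions, and $|V|:=\dim V$.
\end{enumerate}

\section{Outline of results and methods}\label{sec:outline}
Our starting point is Carrick's method for building maps to the slice filtration: construct a map on underlying Borel spectra, and lift it using a connectivity estimate for the source. The relevant condition is the following \cite[Definition 2.1]{carrick}.

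\begin{definition}
A filtered $G$-spectrum $X$ is \emph{$\cO$-slice connective} if $\Phi^HX^n$ is $\lceil n/|H|\rceil$-connective for all $n\in\Z$ and all nontrivial subgroups $H\subset G$.
\end{definition}

Carrick shows that the homotopy fixed point filtration of $R$ has $\cO$-slice connective cover $\Slice(F(EG_+,R))$. In Section \ref{sec:lifting} we first pull that filtration back along $R\to F(EG_+,R)$, and the cover is then $\Slice(R)$ itself. This is how we dispense with Borel completeness. Most of our work goes into the connectivity of $\AN_G(\bS)$.

\subsection{Euler classes and abelian groups}
For abelian $G$, Hausmann showed that the Hopf algebroid of $\Phi^GMU_G$ is equivalent to that of $MU$ \cite[Proposition 5.55]{hausmann}. As Carrick points out \cite[Remark 2.9]{carrick}, this does not settle the conjectures, because geometric fixed points do not commute with d\'ecalage. We therefore work on the $E_2$-page and invert the Euler classes of characters one at a time. The standard Gysin sequence identifies the kernel and cokernel of each Euler class with the cobar complex of a proper subgroup, the cokernel being shifted by two degrees. This shift is exactly what makes multiplication by the Euler class injective above the line $y=x$. In that region the $E_2$-page thus embeds in the classical one, which is zero there.

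One could also predict the slope for abelian groups from the $p$-complete motivic comparison of Allen--Piessevaux \cite{AP}, the motivic tom Dieck splitting of Gepner--Heller \cite{gepnerheller}, and Morel's connectivity theorem. Our argument is integral and uses no motivic input.

\subsection{Nonabelian groups}
For nonabelian groups we have neither evenness nor flatness at our disposal. We use instead that, for a connective free $G$-spectrum, the vanishing line is already present on normalized cochains, so that it is inherited by arbitrary subquotients. This lets us pass from $G/Z$ to $G$ for certain central subgroups $Z$ without computing $\pi_*^GMU_G$. Burnside ring idempotents then reduce a general group to subquotients of its Sylow subgroups.

Both steps rely on the fact that $\Phi^NMU_G$ and $MU_{G/N}$ give the same Adams $E_2$-page, which we prove for all finite groups in Section \ref{sec:resolution}. Burklund--Hausmann--Levy--Meier \cite[Section 3]{BHLM} likewise use geometric fixed points and subquotients to study descent along forms of equivariant bordism. Their results concern pro-descendability, and they are closely related to the convergence statement in Proposition \ref{prop:convergence}.

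\subsection{$RO(G)$-indexed filtrations and negative slice filtration}\label{subsec:RO}
Order $RO(G)$ by setting $V\leq W$ when $W-V$ is an actual representation, and let $\tau_{\geq V}:=\Sigma^V\tau_{\geq0}\Sigma^{-V}$. Following Piessevaux (see \cite[Section 4.2]{carrick} and \cite{AP}), one has a commutative algebra in $\Fun(RO(G)^{\mathrm{op}},\Sp^G)$ given by
\[\AN_G^{RO}(\bS)^V:=\Tot\tau_{\geq V}MU_G^{[\bullet]}.\]
Its restriction to a coset $V+\Z$ is $\Sigma^V\AN_G(\bS^{-V})$, which gives $\mathrm{ANSS}_G(\bS)$ in those degrees. Similarly, $\dim^*\Slice(R)$ gives the $RO(G)$-graded slice spectral sequence. Writing $\mathrm{Total}$ for the left adjoint of $\dim^*$, \cite[Conjecture 2.6]{carrick} asserts that $\mathrm{Total}(\AN_G^{RO}(\bS))$ is $\cO$-slice connective.

The obstruction is that Adams filtration is never negative, whereas slice filtration can be negative in $RO(G)$-degrees. It is enough, then, to find a class in the sphere whose image in $R$ has negative slice filtration. For $\MUG$, the suspension of the Hopf map, viewed as an equivariant map $S^{4\sigma}\to S^3$, is such a class. We need only that it is detected in Bredon cohomology. This is a very special case of the computation of the $RO(C_2)$-graded Hurewicz image by Guo--Li--Lu--Ma--Wu--Xu--Yang--Zhang \cite{hurewicz}, and we include the short direct proof.

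\subsection{Questions}
\begin{enumerate}
\item Does Theorem \ref{thm:vanishing} hold for every finite group? We have not been able to decide this. By Proposition \ref{prop:sylow} it suffices to treat $p$-groups, and the first groups we do not cover have order $16$. A positive answer would remove admissibility from all of our results.
\item For the single ring $R=\MUG$, in which cosets $V+\Z$ outside $\Lambda(G)$ does a comparison map exist?
\item The monoids $\Lambda(H)$ are not closed under induction, and we make no claims about norms. How much compatibility with norms do the maps of Theorem \ref{thm:cone} have?
\end{enumerate}

\section{The $MU_G$-based Adams resolution}\label{sec:resolution}
In this section $G$ is any finite group. We compare the Adams resolutions for $G$ and its quotients, and we show that $\AN_G(\bS)$ is a filtration of the sphere.

We use the following standard properties of $MU_G$, which is defined for all compact Lie groups; see \cite{tomdieck}, \cite{comezana} and \cite[Section 6.1]{schwede}. It is an $\mathbb E_\infty$-ring whose restriction to $H$ is $MU_H$. There are $\mathbb E_\infty$ inflation maps $\infl_{G/N}^GMU_{G/N}\to MU_G$, which are equivalences on underlying spectra. For $V$ a virtual complex representation, there is a Thom equivalence $\bS^V\otimes MU_G\simeq\Sigma^{|V|}MU_G$ of $MU_G$-modules. Finally, let $\rho$ be the complex regular representation, and let $T_G(n)$ be the Thom space of the universal complex $G$-vector bundle $\gamma$ of rank $n$. Then
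\begin{equation}\label{eq:telescope}
MU_G\simeq\colim_k\ \bS^{-k\rho}\otimes\Sigma^\infty T_G(k|G|),
\end{equation}
where the transition maps classify $\rho\oplus\gamma$ and the term $k=0$ gives the unit.

\subsection{Changing the ring}
For a ring $E$, let $i_E:I_E\to\bS$ be the fiber of its unit. The $E$-based Adams tower of $X$ is $\{X\otimes I_E^{\otimes s}\}$, with transition maps $\mathrm{id}\otimes i_E$. The following is a form of the usual comparison of Adams resolutions.

\begin{lemma}\label{lem:change}
Let $E$ and $F$ be commutative algebras in $\Sp^G$ or in $\Fun(BG,\Sp)$. Suppose there are maps $E\to F$ and $F\to E$ under $\bS$, not necessarily multiplicative.
\begin{enumerate}
\item The transition map $I_E^{\otimes(s+1)}\to I_E^{\otimes s}$ factors through $I_F^{\otimes s}$.
\item In the case of $\Sp^G$, for every $X$ there is an isomorphism
\[H^s\big(\pi_t^G(X\otimes E^{\otimes\bullet+1})\big)\cong H^s\big(\pi_t^G(X\otimes F^{\otimes\bullet+1})\big).\]
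\end{enumerate}
\end{lemma}
\begin{proof}
We obtain maps $I_E\to I_F\to I_E$ over $\bS$; call the composite $f$. Since $i_E\circ(f-\mathrm{id})$ is null, $f-\mathrm{id}$ factors through $\Sigma^{-1}E$. The map $E\otimes i_E$ is null because $E\to E\otimes E$ has a retraction. Hence $(f-\mathrm{id})\otimes i_E$ is null. Applying this to one factor at a time gives
\[\mathrm{id}^{\otimes s}\otimes i_E\simeq f^{\otimes s}\otimes i_E=f^{\otimes s}\circ(\mathrm{id}^{\otimes s}\otimes i_E),\]
which proves (1).

The groups in (2) are the $E_2$-pages of the two Adams towers of $X$, and we have maps between these towers in both directions. By the displayed formula, the composite self-map of the $E$-based tower is the identity on the image of $\pi_*^G(X\otimes I_E^{\otimes(s+1)})\to\pi_*^G(X\otimes I_E^{\otimes s})$. These images are the $D$-terms of the derived exact couple, so the self-map is an automorphism of the $E_2$-page by the five lemma. The same holds with $E$ and $F$ exchanged, and (2) follows.
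\end{proof}

\begin{lemma}\label{lem:retraction}
For $N$ normal in $G$, there are maps $MU_{G/N}\to\Phi^NMU_G$ and $\Phi^NMU_G\to MU_{G/N}$ of $G/N$-spectra under $\bS$.
\end{lemma}
\begin{proof}
The first is obtained by applying $\Phi^N$ to the inflation map. For the second, \eqref{eq:telescope} gives
\[\Phi^NMU_G\simeq\colim_k\ \bS^{-k\rho^N}\otimes\Sigma^\infty T_G(k|G|)^N,\]
and $\rho^N$ is the regular representation of $G/N$. The space $T_G(k|G|)^N$ is the Thom space of the $G/N$-vector bundle $\gamma^N$ over the $N$-fixed points of the base. The rank of $\gamma^N$ is locally constant and $G/N$-invariant, so this Thom space is a wedge indexed by the rank. Define
\[T_G(k|G|)^N\to T_{G/N}(k|G/N|)\]
by classifying $\gamma^N$ on the summand of rank $k|G/N|$ and collapsing the other summands. Since $(\rho\oplus\gamma)^N=\rho^N\oplus\gamma^N$, these maps commute with the transition maps up to equivariant homotopy. They therefore extend to a map of telescopes. For $k=0$ we have the identity of $S^0$, so this map preserves units.
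\end{proof}

\begin{definition}
For $X\in\Sp^G$, let $C_G(X)$ be the graded cosimplicial abelian group
\[C_G(X)_t:=\pi_t^G(X\otimes MU_G^{[\bullet]}).\]
For any graded cosimplicial abelian group $M$, we write $H^{s,t}M:=H^s(M_t)$.
\end{definition}

Thus $H^{s,t}C_G(X)$ is the $E_2$-page of $\mathrm{ANSS}_G(X)$. The functor $C_G$ preserves filtered colimits, takes cofiber sequences to long exact sequences, and satisfies $C_G(\mathrm{Ind}_H^GX)\cong C_H(X)$.

\begin{corollary}\label{cor:quotient}
For $N$ normal in $G$ and $X\in\Sp^G$, there is an isomorphism
\[H^{s,t}C_G(\tilde E\cF[N]\otimes X)\cong H^{s,t}C_{G/N}(\Phi^NX).\]
\end{corollary}
\begin{proof}
The left side is the cohomology of $\pi_t^{G/N}(\Phi^NX\otimes(\Phi^NMU_G)^{\otimes\bullet+1})$. Apply Lemmas \ref{lem:change} and \ref{lem:retraction}.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:convergence}
For every finite $G$-spectrum $X$, the natural maps
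\[\colim\AN_G(X)\to\Tot(X\otimes MU_G^{[\bullet]})\leftarrow X\]
are equivalences.
\end{proposition}
\begin{proof}
The cofiber of $\AN_G(X)^n\to\Tot(X\otimes MU_G^{[\bullet]})$ is a limit of $(n-1)$-truncated $G$-spectra, so it is $(n-1)$-truncated. Letting $n\to-\infty$ shows that the left map is an equivalence.

For the right map we may take $X=\bS$, as $X$ is dualizable. Put $I=I_{MU_G}$. The fiber of the map is $\varprojlim I^{\otimes s}$ \cite[Section 2.1]{MNN}. It suffices to show that each tower $\{\pi_x^GI^{\otimes s}\}_s$ is pro-zero, since the same argument then applies to the subgroups of $G$. Isotropy separation gives the fixed points $Y^G$ a natural finite filtration with quotients $(\Phi^HY)_{hW}$, where $W=N_G(H)/H$. Pro-zero towers of groups are closed under subquotients and extensions, so we may treat one such quotient at a time.

Apply Lemma \ref{lem:retraction} to $H\subset N_G(H)$, and then Lemma \ref{lem:change}(1) in $\Fun(BW,\Sp)$. We find that $\Phi^HI^{\otimes(s+1)}\to\Phi^HI^{\otimes s}$ factors $W$-equivariantly through $(uI_{MU_W})^{\otimes s}$, whose underlying spectrum $I_{MU}^{\otimes s}$ is $s$-connective. The induced map on homotopy orbits is therefore zero on $\pi_x$ once $s>x$.
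\end{proof}

\section{Vanishing lines}\label{sec:vanishing}
In this section we prove Theorem \ref{thm:vanishing}, first for abelian groups, then for admissible $p$-groups, and finally in general.

\subsection{Vanishing on cochains and on cohomology}

\begin{definition}
Let $M$ be a graded cosimplicial abelian group and let $c\in\Z$. We write $M\in\cH_c$ if $H^{s,t}M=0$ for $t<2s+c$. We write $M\in\cN_c$ if the normalized cochains $N^sM_t$ vanish for $t<2s+c$. The shift $M[j]$ is given by $M[j]_t=M_{t-j}$.
\end{definition}

We have $\cN_c\subset\cH_c$, and shifting by $j$ replaces $c$ with $c+j$. Since normalization is exact, $\cN_c$ is closed under subquotients. The class $\cH_c$ is closed under extensions, retracts and filtered colimits. For a short exact sequence $0\to M'\to M\to M''\to0$ with $M\in\cH_c$, the long exact sequence in cohomology gives
\begin{equation}\label{eq:rules}
M'\in\cH_{c-2}\implies M''\in\cH_c,\qquad\qquad M''\in\cH_{c+2}\implies M'\in\cH_c.
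\end{equation}
Our goal is to show that $C_G(\bS)\in\cH_0$.

\begin{lemma}\label{lem:free}
Let $Q$ be a $G$-spectrum with $\Phi^HQ=0$ for all $H\neq\{e\}$ and with $c$-connective underlying spectrum. Then $C_G(Q)\in\cN_c$.
\end{lemma}
\begin{proof}
Let $\overline{MU}_G$ be the cofiber of the unit. By the usual description of the normalized Amitsur complex and the Adams isomorphism,
\[N^sC_G(Q)_t\cong\pi_t^G\big(Q\otimes MU_G\otimes\overline{MU}_G^{\otimes s}\big)\cong\pi_t\big(uQ\otimes MU\otimes\overline{MU}^{\otimes s}\big)_{hG}.\]
As $\overline{MU}$ is $2$-connective, this vanishes for $t<2s+c$.
\end{proof}

For the trivial group, this is the classical vanishing line.

\subsection{Abelian groups}
For abelian $G$, a theorem of L\"offler and Comeza\~na says that $\pi_*^GMU_G$ is a free $MU_*$-module on generators of even degree \cite[Theorem 5.3]{comezana}. We record some well known consequences; see \cite{groenjes} for a complete description of the cooperations.

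\begin{lemma}\label{lem:even}
Let $G$ be abelian, $K\subset G$ a subgroup, and $V$ a virtual complex representation of $G$. Then $\pi_*^K(\bS^V\otimes MU_G^{[k]})$ is torsion-free and concentrated in even degrees, and $G/K$ acts trivially on it.
\end{lemma}
\begin{proof}
Complex representations of $K$ are sums of lines. Using Schubert cells in \eqref{eq:telescope}, we see that $MU_K$ is a filtered colimit of finite iterated extensions of spheres $\bS^W$ with $W$ virtual complex. By the Thom equivalence and the evenness of $\pi_*^KMU_K$, the $MU_K$-module $\bS^V\otimes MU_K^{[k]}$ is then a filtered colimit of finite sums of even suspensions of $MU_K$. This proves the first two claims. For the last, embed $G$ in a torus $T$. Both $V$ and $MU_G$ are restricted from $T$, so the action of $G/K$ on $K$-fixed points extends to the connected group $T/K$.
\end{proof}

The same description shows that $\pi^G_*MU_G^{[1]}$ is flat over $\pi_*^GMU_G$ and that $C_G(\bS)$ is the cobar complex of the resulting Hopf algebroid. So $H^{s,t}C_G(\bS)$ is the $\Ext$ group that appears in \cite[Conjecture 2.3]{carrick}.

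\begin{lemma}\label{lem:gysin}
Let $G$ be abelian, $L$ a complex character with kernel $K$, and $V$ a virtual complex representation. There is an exact sequence of graded cosimplicial groups
\[0\to C_K(\bS^V)\to C_G(\bS^V)\xrightarrow{a_L}C_G(\bS^{V+L})\to C_K(\bS^V)[2]\to0.\]
\end{lemma}
\begin{proof}
Put $Y=\bS^V\otimes MU_G^{[k]}$. The cyclic group $G/K$ acts freely by rotations on the circle $S(L)$, so $S(L)_+$ is stably the cofiber of $1-g:G/K_+\to G/K_+$ for a generator $g$. By Lemma \ref{lem:even}, $1-g$ is zero on $\pi_*^KY$, and for even $t$ we get
\[\pi_t^G(S(L)_+\otimes Y)\cong\pi_t^KY,\qquad\pi_{t-1}^G(S(L)_+\otimes Y)\cong\pi_{t-2}^KY.\]
Now use the long exact sequence of $S(L)_+\to\bS\to\bS^L$, together with the evenness of $\pi_*^GY$ and $\pi_*^G(\bS^L\otimes Y)$. All the maps involved are natural in $Y$, so they are cosimplicial.
\end{proof}

\begin{proposition}\label{prop:abelian}
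Let $G$ be abelian, and let $V$ be a virtual complex representation with $\dim V^H\geq c$ for all $H\subset G$. Then $C_G(\bS^V)\in\cH_c$. In particular, $C_G(\bS)\in\cH_0$.
\end{proposition}
\begin{proof}
We induct on $|G|$, the trivial group being covered by Lemma \ref{lem:free}. Fix $t<2s+c$. Let $L$ be a nontrivial character with kernel $K$, and let $M$ be the image of $a_L$ in Lemma \ref{lem:gysin}. There are exact sequences
\begin{gather*}
H^{s,t}C_K(\bS^V)\to H^{s,t}C_G(\bS^V)\to H^{s,t}M,\\
H^{s-1,t-2}C_K(\bS^V)\to H^{s,t}M\to H^{s,t}C_G(\bS^{V+L}).
\end{gather*}
Both groups on the left vanish by induction, the second because $t-2<2(s-1)+c$. Hence $a_L$ is injective on $H^{s,t}C_G(\bS^V)$.

The representation $V+L$ satisfies the same hypothesis as $V$, so we may iterate. If $\bar\rho$ is the sum of the nontrivial characters, then $\colim_n\bS^{n\bar\rho}\simeq\tilde E\cF[G]$. We obtain an injection
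\[H^{s,t}C_G(\bS^V)\hookrightarrow H^{s,t}C_G(\tilde E\cF[G]\otimes\bS^V)\cong H^{s,t}C_{\{e\}}(\bS^{\dim V^G}),\]
where the isomorphism is Corollary \ref{cor:quotient}. The last group is zero by Lemma \ref{lem:free}.
\end{proof}

The next subsection requires one more abelian computation.

\begin{lemma}\label{lem:orbits}
Let $G$ be abelian and let $L$ be a character with kernel $K$. The inclusion of an orbit $G/K\to S(\infty L)$ identifies $C_K(\bS)$ with the even degree part of $C_G(S(\infty L)_+)$. The odd degree part lies in $\cH_1$.
\end{lemma}
\begin{proof}
Put $M=C_K(\bS)$ and $m=|G/K|$. The space $S(\infty L)$ is a model for $E(G/K)$, and its skeleta give a spectral sequence of cosimplicial groups
\[H_j(G/K;M_t)\implies C_G(S(\infty L)_+)_{j+t}.\]
By Lemma \ref{lem:even}, column $0$ is $M$, each odd column is $M/m$, and the other columns vanish. For reasons of parity, a nonzero differential would have to go from an odd column to column $0$. This is impossible, since its source is torsion and its target is torsion-free. So the even part is $M$, and the odd part has an exhaustive increasing filtration with quotients $(M/m)[j]$ for $j=1,3,5,\dots$. Finally, $M/m\in\cH_0$ by Proposition \ref{prop:abelian} and \eqref{eq:rules}.
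\end{proof}

\subsection{Central extensions}

\begin{proposition}\label{prop:central}
Let $G$ be a $p$-group and let $Z$ be a central subgroup of order $p$. Suppose that every nontrivial subgroup not containing $Z$ has order $p$ and has abelian normalizer. If $C_{G/Z}(\bS)\in\cH_0$, then $C_G(\bS)\in\cH_0$.
\end{proposition}
\begin{proof}
Put $\cF=\cF[Z]$ and $A=C_G(E\cF_+)$, and let $I$ and $B$ be the kernel and image of $A\to C_G(\bS)$. Isotropy separation gives an exact sequence
\[0\to C_G(\bS)/B\to C_G(\tilde E\cF)\to I[1]\to0,\]
whose middle term lies in $\cH_0$ by Corollary \ref{cor:quotient}. By \eqref{eq:rules}, it suffices to prove that $I\in\cH_1$ and $B\in\cH_0$.

\emph{Step 1: approximating $E\cF$ from abelian subgroups.} Let $H_1,\dots,H_r$ represent the conjugacy classes of nontrivial subgroups in $\cF$, let $N_i$ be the normalizer of $H_i$, and set $H_0=\{e\}$. We allow $r=0$. Every subgroup of order $p^2$ contains $Z$, so the only one containing $H_i$ is $H_iZ$. The abelian $p$-group $N_i/H_i$ therefore has a unique subgroup of order $p$, and so it is cyclic. Choose a character $L_i$ of $N_i$ with kernel $H_i$, and consider the essentially unique $G$-map
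\[X:=G\ \sqcup\ \coprod_{i=1}^rG\times_{N_i}S(\infty L_i)\longrightarrow E\cF.\]
For $i\geq1$, the space $X^{H_i}=S(\infty L_i)$ is contractible, and $X^H$ is empty for $H\notin\cF$. So this map is an equivalence on the fixed points of every nontrivial subgroup. As $X$ is nonempty, the cofiber $Q$ of $X_+\to E\cF_+$ has $1$-connective underlying spectrum, and $C_G(Q)\in\cN_1$ by Lemma \ref{lem:free}. Writing $A'=C_G(X_+)$ and $\phi:A'\to A$ for the induced map, we conclude that
\begin{equation}\label{eq:phi}
\ker\phi\in\cN_0,\qquad\operatorname{coker}\phi\in\cN_1.
\end{equation}
By Lemma \ref{lem:orbits} and Proposition \ref{prop:abelian}, the even and odd parts of $A'$ satisfy
\[A'_{\mathrm{ev}}=\bigoplus_{i=0}^rC_{H_i}(\bS)\in\cH_0,\qquad A'_{\mathrm{odd}}\in\cH_1.\]
The map $A'\to C_G(\bS)$ is the sum of the transfers on $A'_{\mathrm{ev}}$. It is zero on $A'_{\mathrm{odd}}$, where it factors through the even groups $C_{N_i}(\bS)$. Its kernel is thus $J\oplus A'_{\mathrm{odd}}$ for some $J\subset A'_{\mathrm{ev}}$.

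\emph{Step 2: we have $J\in\cN_0$ and $\phi(J)=0$.} Fix a cosimplicial degree $k$ and let $(x_i)\in J$, so that $\sum_i\tr_{H_i}^Gx_i=0$. For $j\geq1$, restrict this equation to $H_j$ and apply $\Phi^{H_j}$. By the double coset formula and the triviality of the action of $N_j/H_j$, we get
\[|N_j/H_j|\cdot\Phi^{H_j}(x_j)=0.\]
The group $\pi_*\Phi^{H_j}MU_{H_j}^{[k]}$ is a filtered colimit of groups covered by Lemma \ref{lem:even}, so it is torsion-free. Hence $\Phi^{H_j}(x_j)=0$, and $x_j$ comes from the even part of $C_{H_j}((EH_j)_+)$. By Lemma \ref{lem:orbits}, applied to a faithful character of $H_j$, we have $x_j=\tr_e^{H_j}y_j$ for some $y_j\in\pi_*MU^{[k]}$. Setting $y_0=x_0$, we see that $J$ is a subquotient of a sum of copies of $C_{\{e\}}(\bS)$, so that $J\in\cN_0$.

Let $y=\sum_jy_j$. Any two $G$-maps $G\to E\cF$ are homotopic, so $\phi((x_i))$ is the image of $y$ under $C_G(G_+)\to A$. Moreover $\tr_e^Gy=0$. Since $G$ acts trivially on $\pi_*MU^{[k]}$, restricting gives $|G|y=0$. Therefore $y=0$ and $\phi((x_i))=0$.

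\emph{Step 3: conclusion.} By Step 2, $I\cap\phi(A')=\phi(A'_{\mathrm{odd}})$. This is the quotient of $A'_{\mathrm{odd}}\in\cH_1$ by a subobject of $\ker\phi$, so it lies in $\cH_1$ by \eqref{eq:rules} and \eqref{eq:phi}. The quotient $I/(I\cap\phi(A'))$ embeds in $\operatorname{coker}\phi$, so it lies in $\cN_1$. Hence $I\in\cH_1$. Similarly, $B$ contains $A'_{\mathrm{ev}}/J$, which lies in $\cH_0$ by \eqref{eq:rules}, and the quotient of $B$ by this subobject is a quotient of $\operatorname{coker}\phi$. Hence $B\in\cH_0$.
\end{proof}

\begin{corollary}\label{cor:pgroups}
If $G$ is an admissible $p$-group, then $C_G(\bS)\in\cH_0$.
\end{corollary}
\begin{proof}
Admissible $p$-groups are closed under subquotients. By induction and Proposition \ref{prop:abelian}, it is enough to find a subgroup $Z$ as in Proposition \ref{prop:central} when $G$ is nonabelian. Note that in a $p$-group the normalizer of a subgroup of order $p$ is its centralizer.

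Suppose $G$ has a cyclic subgroup $C$ of index $p$. Then $C$ is normal, so its subgroup $Z$ of order $p$ is normal and hence central. A nontrivial subgroup $H$ not containing $Z$ meets $C$ trivially, so $|H|=p$ and $G=CH$. The centralizer of $H$ is then the direct product of $H$ with a subgroup of $C$, which is abelian.

Suppose $|G|=p^3$, and let $Z$ be the center, which has order $p$. Subgroups of order $p^2$ are normal, so they contain $Z$. A noncentral subgroup of order $p$ has centralizer of order $p^2$, which is abelian.
\end{proof}

\subsection{Reduction to $p$-groups}
Let $O^p(H)$ be the smallest normal subgroup of $H$ with quotient a $p$-group, and let $A(G)$ be the Burnside ring. We use the following results of Dress \cite{dress}. Every maximal ideal of $A(G)_{(p)}$ is the kernel of the mod $p$ mark homomorphism at some subgroup $K$, and this ideal depends only on the conjugacy class of $O^p(K)$. For each $L$ with $O^p(L)=L$, there is an idempotent of $A(G)_{(p)}$ whose mark at $K$ is $1$ if $O^p(K)$ is conjugate to $L$ and $0$ otherwise.

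\begin{proposition}\label{prop:sylow}
For every finite group $G$ and prime $p$, there is an injection
\[H^{s,t}C_G(\bS)_{(p)}\hookrightarrow\bigoplus_{H\subset G}H^{s,t}C_{H/O^p(H)}(\bS)_{(p)}.\]
\end{proposition}
\begin{proof}
For $H\subset G$, let $\epsilon_H\in A(H)_{(p)}$ be the idempotent attached to $O^p(H)$. Its mark at $K\subset H$ is $1$ exactly when $K\supset O^p(H)$. Checking on geometric fixed points, we see that for every $H$-spectrum $Y$ there is a natural isomorphism
\[\epsilon_H\cdot\pi_*^H(Y)_{(p)}\cong\pi_*^H(\tilde E\cF[O^p(H)]\otimes Y)_{(p)}.\]

We claim that the elements $\tr_H^G\epsilon_H$ generate the unit ideal of $A(G)_{(p)}$. Given a maximal ideal, attached to $L=O^p(L)$, choose $H$ so that $H/L$ is a Sylow $p$-subgroup of $N_G(L)/L$. Then $O^p(H)=L$, so the ideal is the kernel of the mod $p$ mark at $H$. The mark of $\tr_H^G\epsilon_H$ at $H$ is $|N_G(H)/H|$, which is prime to $p$ because $N_G(H)\subset N_G(L)$. This proves the claim.

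Write $1=\sum_Hb_H\tr_H^G\epsilon_H$ with $b_H\in A(G)_{(p)}$. By Frobenius reciprocity, every $y\in\pi_*^G(Y)_{(p)}$ satisfies $y=\sum_Hb_H\tr_H^G(\epsilon_H\res_H^Gy)$. This is natural in the $G$-spectrum $Y$, so $C_G(\bS)_{(p)}$ is a retract of $\bigoplus_HC_H(\tilde E\cF[O^p(H)])_{(p)}$. Now apply Corollary \ref{cor:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Each group $H/O^p(H)$ is a subquotient of a Sylow $p$-subgroup of $G$, so it is admissible. By Proposition \ref{prop:sylow} and Corollary \ref{cor:pgroups}, for $t<2s$ the group $H^{s,t}C_G(\bS)$ vanishes after localization at every prime, so it is zero.

Inflation and restriction exhibit the classical Adams--Novikov $E_2$-page as a retract of $H^{*,*}C_G(\bS)$. The classical $E_2$-page contains the nonzero $2$-primary class $\alpha_1^s$ in bidegree $(s,2s)$ \cite{ravenel}, which gives the last claim.
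\end{proof}

\begin{corollary}\label{cor:connective}
If $G$ is admissible, the $G$-spectrum $\AN_G(\bS)^n$ is $\max(0,\lceil n/2\rceil)$-connective, and $\AN_G(\bS)$ is $\cO$-slice connective. For every finite $G$, the filtration $\infl_e^G\AN(\bS)$ is $\cO$-slice connective.
\end{corollary}
\begin{proof}
Every subgroup $H$ of $G$ is admissible. The Bousfield--Kan spectral sequence for the $H$-fixed points of $\Tot\tau_{\geq n}MU_G^{[\bullet]}$ has $E_2^{s,t}=H^{s,t}C_H(\bS)$ for $t\geq n$, and $E_2^{s,t}=0$ for $t<n$. By Theorem \ref{thm:vanishing}, it is concentrated in the region $t\geq\max(n,2s)$. Each stem contains only finitely many nonzero groups, so the spectral sequence converges completely. In this region $t-s\geq t/2\geq\max(0,n/2)$, which gives the first claim. The others follow from the inequality $\max(0,\lceil n/2\rceil)\geq\lceil n/|H|\rceil$ for $|H|\geq2$ and from $\Phi^H\infl_e^G\simeq\mathrm{id}$.
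\end{proof}

The statement about $\infl_e^G\AN(\bS)$ is due to Carrick \cite[proof of Theorem 6.19]{carrick}.

\section{Synthetic lifts of the slice filtration}\label{sec:lifting}
In this section we prove Theorem \ref{thm:main}. We first show that algebra maps from an $\cO$-slice connective filtration of the sphere to $\Slice(R)$ depend only on the Borel spectrum $uR$.

\subsection{Maps into the slice filtration}

\begin{theorem}\label{thm:lifting}
Let $G$ be a finite group, and let $A\in\CAlg(\Fil(\Sp^G))$ be $\cO$-slice connective. Suppose that the unit $\bS\to\colim A$ is an equivalence. Then for every $R\in\CAlg(\Sp^G)$, the functor $u$ induces an equivalence
\[\Map_{\CAlg}(A,\Slice(R))\xrightarrow{\simeq}\Map_{\CAlg}(uA,\Wh(uR)),\]
where the right side is formed in $\Fil(\Fun(BG,\Sp))$.
\end{theorem}
\begin{proof}
Form the pullback of commutative algebras
\[P:=F(EG_+,\Slice(R))\times_{\const(F(EG_+,R))}\const(R).\]
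The functor $\const$ is right adjoint to $\colim$, and $\colim A$ is the initial algebra. So the space of algebra maps from $A$ to any constant algebra is contractible, and
\[\Map_{\CAlg}(A,P)\simeq\Map_{\CAlg}(A,F(EG_+,\Slice(R)))\simeq\Map_{\CAlg}(uA,\Wh(uR)).\]
It remains to show that $\Slice(R)\to P$ induces an equivalence on algebra maps out of $A$.

Let $R_{<n}$ be the cofiber of $\Slice^nR\to R$. Then $P^n$ is the fiber of the composite $R\to R_{<n}\to F(EG_+,R_{<n})$. The cofiber $D$ of $\Slice(R)\to P$ therefore has
\[D^n\simeq F(\tilde EG,R_{<n}).\]
Let $X$ be any $\cO$-slice connective filtered $G$-spectrum. The $G$-spectrum $\tilde EG\otimes X^m$ has trivial underlying spectrum and the same geometric fixed points as $X^m$ at nontrivial subgroups. By the Hill--Yarnall criterion it is slice $\geq m$. For $m\geq n$ we deduce that
\[\Map(X^m,D^n)\simeq\Map(\tilde EG\otimes X^m,R_{<n})\simeq *.\]
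The space $\Map(X,D)$ is the limit of these spaces over the twisted arrow category of $\Z^{\mathrm{op}}$, so it is contractible. Hence $\Map(X,\Slice(R))\to\Map(X,P)$ is an equivalence.

Since $\Phi^H$ is symmetric monoidal and preserves colimits, the $\cO$-slice connective objects contain the unit and are closed under colimits and Day convolution. They are thus closed under the free commutative algebra functor. The monadic bar resolution now writes $A$ as a colimit of free algebras on $\cO$-slice connective objects, and the previous paragraph applies to each term.
\end{proof}

\subsection{Complex orientations}
The first half of the next proposition is due to Carrick--Davies--van Nigtevecht \cite{CDvN}; see also \cite[Proposition 6.17]{carrick}. We give $\AN(\bS)$ the trivial $G$-action.

\begin{proposition}\label{prop:orientable}
Let $B\in\CAlg(\Fun(BG,\Sp))$. If the underlying ring of $B$ is complex orientable, there is an equivariant $\mathbb E_\infty$ map $\AN(\bS)\to\Wh(B)$, natural in $B$. Conversely, if there is such a map, then the underlying ring of $B$ is complex orientable.
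\end{proposition}
\begin{proof}
There are natural equivariant $\mathbb E_\infty$ maps
\[\AN(\bS)\to\Tot\Wh(B\otimes MU^{[\bullet]})\leftarrow\Wh(B).\]
Whether the right map is an equivalence does not depend on the action. A complex orientation makes $B$ a homotopy $MU$-module, which gives $\pi_tB\to\pi_t(B\otimes MU^{[\bullet]})$ an extra codegeneracy. The Bousfield--Kan spectral sequence of each level is then concentrated on the zero line, and the right map is an equivalence.

For the converse, we forget the action. The cofiber sequence $\mathbb CP^{n-1}\to\mathbb CP^n\to S^{2n}$ is short exact on reduced $MU^{[k]}$-homology for all $k$, so it gives a cofiber sequence of $\AN(\bS)$-modules after applying $\AN(-)$. Put $M_n=\Wh(B)\otimes_{\AN(\bS)}\AN(\Sigma^\infty\mathbb CP^n)$. We obtain cofiber sequences of $\Wh(B)$-modules
\[M_{n-1}\to M_n\to F_n,\]
where $F_n$ is free on a class in $\pi_{2n}$ of level $2n$. Explicitly, $F_n^m=\Sigma^{2n}\tau_{\geq m-2n}B$. By induction on $n$, each $M_n^m$ is $m$-connective. The boundary map $F_n\to\Sigma M_{n-1}$ is classified by an element of $\pi_{2n-1}M_{n-1}^{2n}=0$, so the sequence splits. Passing to colimits, $B\otimes\Sigma^\infty\mathbb CP^{n-1}\to B\otimes\Sigma^\infty\mathbb CP^n$ is a split inclusion of $B$-modules. Thus $\tilde B^2(\mathbb CP^n)\to\tilde B^2(\mathbb CP^{n-1})$ is surjective for all $n$, and the unit in $\tilde B^2(\mathbb CP^1)$ extends to $\mathbb CP^\infty$.
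\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By adjunction, a map as in (2) is an $\mathbb E_\infty$ map $\infl_e^G\AN(\bS)\to\Slice(R)$. By Proposition \ref{prop:convergence} and Corollary \ref{cor:connective}, Theorem \ref{thm:lifting} applies to $A=\infl_e^G\AN(\bS)$. It identifies the space of such maps with the space of equivariant $\mathbb E_\infty$ maps $\AN(\bS)\to\Wh(uR)$, naturally in $R$. Proposition \ref{prop:orientable} now gives the equivalence of (1) and (2), along with a natural choice of map.

Inflation preserves connectivity, so $\infl_e^GMU\to MU_G$ induces $\mathbb E_\infty$ maps $\infl_e^G\Wh(MU^{[\bullet]})\to\Wh(MU_G^{[\bullet]})$, and hence an $\mathbb E_\infty$ map
\[\infl_e^G\AN(\bS)\to\AN_G(\bS).\]
It becomes an equivalence after applying $u$. If $G$ is admissible, Theorem \ref{thm:lifting} also applies to $A=\AN_G(\bS)$, again by Proposition \ref{prop:convergence} and Corollary \ref{cor:connective}. The displayed map therefore induces an equivalence on spaces of $\mathbb E_\infty$ maps to $\Slice(R)$, which proves the remaining claims.
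\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Pass to spectral sequences in Theorem \ref{thm:main}(3). On colimits we have an algebra map $\bS\to R$, which must be the unit. The claim about modules holds because $\Slice$ is lax symmetric monoidal.
\end{proof}

\section{Comparison maps in $RO(G)$-degrees}\label{sec:RO}
In this section we prove Theorems \ref{thm:counter} and \ref{thm:cone}. We abbreviate $\AN_G^{RO}(\bS)^V$ to $\AN^V$. There are natural maps
\begin{equation}\label{eq:factor}
\tau_{\geq V}\bS\to\AN^V\to\Tot MU_G^{[\bullet]}\simeq\bS.
\end{equation}
By Proposition \ref{prop:convergence}, the second map becomes an equivalence in the colimit over any coset $V+\Z$, and hence also in the colimit over $RO(G)^{\mathrm{op}}$.

\subsection{Classes of negative slice filtration}
In the $RO(G)$-graded slice spectral sequence, a class in $\pi_W^HR$ has filtration $\geq s$ when it lifts to $\pi_W^H\Slice^{|W|+s}R$.

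\begin{lemma}\label{lem:obstruction}
Let $W\in RO(G)$, and suppose that some $x\in\pi_W^H\bS$ has image in $\pi_W^HR$ that does not lift to $\pi_W^H\Slice^{|W|}R$. Then no map of spectral sequences $\mathrm{ANSS}_G(\bS)\to\mathrm{SliceSS}(R)$ converges to the unit map $\pi^H_{W+*}\bS\to\pi^H_{W+*}R$. Moreover, $\dim^*\Slice(R)$ is not a module over $\AN_G^{RO}(\bS)$.
\end{lemma}
\begin{proof}
The class $x$ lifts to $\tau_{\geq W}\bS$, and so to $\AN^W$ by \eqref{eq:factor}; that is, it has Adams filtration $\geq0$. Its image does not have slice filtration $\geq0$. The unit map therefore does not preserve the filtrations of the abutments, which proves the first claim. Given a module structure, acting on $1\in\pi_0^G\Slice^0R$ gives a map $\AN^{RO}_G(\bS)\to\dim^*\Slice(R)$ whose colimit is the unit $\bS\to R$. Evaluating at $W$ would lift the image of $x$ to $\Slice^{|W|}R$.
\end{proof}

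We have two sources of such classes.

\begin{lemma}\label{lem:degree}
Let $W\in RO(G)$ and $H\subset G$ satisfy $\dim W^H=0$. There is a class $x\in\pi_W^H\bS$ such that $\Phi^Hx\in\pi_0\bS$ is nonzero.
\end{lemma}
\begin{proof}
The idempotent of $A(H)\otimes\Q$ supported at $H$ shows that the map of $H$-spectra $\bS\to\tilde E\cF[H]$ is rationally the projection onto a summand. Hence $\Phi^H:\pi_W^H\bS\otimes\Q\to\pi_0\bS\otimes\Q$ is surjective.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $\sigma$ be the sign representation of a surjection $G\to C_2$. There is a class $x\in\pi_{4\sigma-3}^G\bS$ with nonzero image in $\pi_{4\sigma-3}^GH\underline{\F}_2$.
\end{lemma}
\begin{proof}
The Hopf map $S(4\sigma)=S^3\to\mathbb CP^1$ is invariant under the antipodal action. Its unreduced suspension is a based $G$-map $x:S^{4\sigma}\to S^3$. Bredon cohomology with constant coefficients is the cohomology of the orbit space, so
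\[\pi_{4\sigma-3}^GH\underline{\F}_2=\tilde H^3(S^{4\sigma}/G;\F_2)\cong H^2(\R P^3;\F_2),\]
and the image of $x$ is the pullback of the generator along $\R P^3\to\mathbb CP^1$. That generator is $w_2$ of the tautological complex line bundle, which pulls back to the sum of two copies of the tautological real line bundle $\xi$. The image of $x$ is thus $w_1(\xi)^2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $G$ be nontrivial, let $W$ be its reduced real regular representation, and put $T=\mathrm{Total}(\AN_G^{RO}(\bS))$. Then $W^G=0$ and $|W|\geq1$. Choose $x\in\pi_W^G\bS$ as in Lemma \ref{lem:degree}. By adjunction, the map $\AN_G^{RO}(\bS)\to\dim^*\const(\bS)$ factors through $\dim^*T$. By \eqref{eq:factor}, the class $x$ then factors as
\[\bS^W\to\AN^W\to T^{|W|}\to\bS.\]
If $T$ were $\cO$-slice connective, $\Phi^GT^{|W|}$ would be $1$-connective, and $\Phi^Gx$ would vanish. This disproves the conjecture.

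Now let $G$ be a nontrivial cyclic $2$-group, and take $W=4\sigma-3$ and $x$ as in Lemma \ref{lem:hopf}, so that $|W|=1$. The unit of $H\underline\F_2$ factors through $\MUG$, since the zero slice of $\MUG$ is $H\underline\Z$ \cite{HHR}. The $G$-spectrum $\Slice^1\MUG$ is $1$-connective, so the composite
\[\Slice^1\MUG\to\MUG\to H\underline\F_2\]
is null. The image of $x$ in $\pi^G_W\MUG$ therefore does not lift to $\Slice^1\MUG$, and Lemma \ref{lem:obstruction} applies.
\end{proof}

\begin{remark}
The obstruction to a map of spectral sequences uses only that the source has no classes of negative filtration and that the target maps to $H\underline\F_2$ under $\bS$. So it applies to any Adams spectral sequence for $\bS$, and to the quotients $BP^{(\!(G)\!)}\langle m\rangle$.

Nor does it help to index on complex representations, as in \cite{AP}. The quaternionic Hopf map gives a map $S^{8\sigma}\to S^5$, which is detected in $H\underline\F_2$ by $w_1(\xi)^4\in H^4(\R P^7;\F_2)$. This class lifts to $\tau_{\geq W}\bS$ for the virtual complex representation $W=8\sigma-6$, and its image does not lift to $\Slice^{|W|}\MUG$ because $|W|=2$.
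\end{remark}

\subsection{The comparison map on $\Lambda(G)$}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Write $\Lambda=\Lambda(G)$. It is a submonoid of $RO(G)$ containing $\Z$, and restriction to $\Lambda$ is lax symmetric monoidal for Day convolution. The functors $X:\Lambda^{\mathrm{op}}\to\Sp^G$ for which each $X^V$ is $|V|$-connective form the connective part of a $t$-structure. It is compatible with Day convolution, and its connective covers are computed levelwise \cite[Proposition 4.1]{carrick}. For $Y\in\CAlg(\Sp^G)$, the connective cover of $\const(Y)$ is thus $\dim^*\Wh(Y)|_\Lambda$.

The spectrum $\Phi^H\tau_{\geq V}Y$ is $(\dim V^H)$-connective, so $\tau_{\geq V}Y$ is $|V|$-connective for $V\in\Lambda$. The algebra map from $V\mapsto\tau_{\geq V}Y$ to $\const(Y)$ therefore lifts, naturally in $Y$, to $\dim^*\Wh(Y)|_\Lambda$. Taking $Y=MU_G^{[\bullet]}$, totalizing, and applying Theorem \ref{thm:main}, we obtain $\mathbb E_\infty$ maps
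\[\AN_G^{RO}(\bS)|_\Lambda\to\dim^*\AN_G(\bS)|_\Lambda\to\dim^*\Slice(R)|_\Lambda.\]
This proves the last assertion. Restricting to a coset $V+\Z\subset\Lambda$ gives a map of towers whose colimit is the unit $\bS\to R$, so (1) implies (2). It is clear that (2) implies (3).

Suppose finally that $V\notin\Lambda$, and choose $H$ with $\dim V^H<|V|$. Then $W=V-\dim V^H$ lies in $V+\Z$ and satisfies $\dim W^H=0$ and $|W|\geq1$. Let $x\in\pi_W^H\bS$ be as in Lemma \ref{lem:degree}. The unit of $\pi_0\Phi^HMU_G$ has infinite order, since it maps to $1\in\pi_0MU$ by Lemma \ref{lem:retraction}. So the image of $x$ in $\pi_W^HMU_G$ has nonzero geometric fixed points. It cannot lift to $\Slice^{|W|}MU_G$, whose geometric $H$-fixed points are $1$-connective. By Lemma \ref{lem:obstruction}, (3) fails.
\end{proof}

\end{document}
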